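\documentclass[prd,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Schwarzschild-like black holes in $f(T)$ gravity:\\
general solution and horizon criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static, spherically symmetric vacuum equations of $f(T)$ gravity, with a
real vierbein and non-constant torsion scalar, are reduced to one first-order
equation. For every twice differentiable $f$ with the General Relativity
limit and every positive mass, there is exactly one asymptotically flat
solution on this branch, and it is given by a convergent iteration. Its
curvature is bounded if and only if $f_T+2Tf_{TT}$ is positive and
$T^3f_{TT}$ is bounded for $T\le0$. In that case it has a horizon which obeys
the first law exactly. We determine the models for which the horizon is
$C^2$, smooth or analytic. Finally, we construct asymptotically flat,
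non-Einstein black holes in closed form, for a family of models depending on
a free function.
\end{abstract}

\maketitle

\section{Introduction}

Torsion offers a way of modifying gravity without raising the order of the
field equations. General Relativity (GR) can be written with the torsion
scalar $T$ as its Lagrangian, and replacing $T$ by a function $f(T)$ gives a
class of theories which has been applied to both the early and the late
universe \cite{FF07,Linder} (see \cite{Review} for a review). Such a theory
must also describe the field of an isolated mass, and so one would like to
know which functions $f$ allow black holes.

Paliathanasis et al.\ \cite{Pal} addressed the spherical problem with Noether
symmetries. Starting from a diagonal vierbein, they obtained metrics of
Schwarzschild type with a distortion factor, for arbitrary $f$ at constant $T$
and for $f=T^{1/2}$. For that vierbein, however, the full field equations
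force $f_T$ to be constant, and the theory then reduces to GR with a
cosmological constant \cite{FF11,TB,Awad}. A varying $f_T$ requires either a
non-diagonal real vierbein or a complex one \cite{BGGSP}.

Exact black holes are known for the complex vierbein \cite{BGGSP}. For the
real one, the literature contains perturbations of the Schwarzschild metric
\cite{DI,BFP,PS}, particular exact solutions \cite{BC,GG}, and a relation
between the metric functions which holds for every $f$ and can be used to
reconstruct it \cite{GG,Gol}. DeBenedictis, Iliji\'c and Sossich \cite{DIS}
found, by local analysis and numerical integration, that the quadratic model
has no smooth horizon. Coley, Layden and L\'opez \cite{CLL} showed that $T$
diverges on a horizon, and listed the construction of exact vacuum black
holes as an open problem.

In this work we solve the asymptotically flat problem for the real vierbein
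and arbitrary $f$, with no small parameter. The result is a necessary and
sufficient condition on $f$ for a regular horizon. In Section \ref{sec:fT} we
fix our conventions, and in Section \ref{sec:lag} we derive the field
equations and a monotonicity law. In Section \ref{sec:gen} we obtain the
general solution. In Section \ref{sec:hor} we classify the horizons, prove the
first law, and give models in which the torsion also stays finite on the
horizon. Section \ref{sec:exact} contains the closed-form black holes, and
Section \ref{sec:concl} our conclusions.

\section{$f(T)$ gravity}
\label{sec:fT}

We use the signature $(+,-,-,-)$, units $G=c=1$, and vanishing spin
connection. The vierbein $e^A_\mu$ defines the metric
$g_{\mu\nu}=\eta_{AB}e^A_\mu e^B_\nu$, the torsion
$T^\lambda{}_{\mu\nu}=e^\lambda_A(\partial_\mu e^A_\nu-\partial_\nu e^A_\mu)$
and its trace $V_\mu=T^\nu{}_{\nu\mu}$. The torsion scalar is
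\begin{align}
T&=\tfrac14T^{\rho\mu\nu}T_{\rho\mu\nu}
+\tfrac12T^{\rho\mu\nu}T_{\nu\mu\rho}-V_\mu V^\mu\notag\\
&=-R+2\nabla_\mu V^\mu , \label{TR}
\end{align}
where $R$ and $\nabla$ refer to the Levi-Civita connection. The action
$(16\pi)^{-1}\int d^4x\sqrt{-g}\,f(T)$ gives the vacuum equations \cite{Gol}
\begin{equation}
f_TG_{\mu\nu}+\tfrac12(f-Tf_T)g_{\mu\nu}
+S_{\mu\nu}{}^{\alpha}\partial_\alpha f_T=0 , \label{eom}
\end{equation}
in which the superpotential $S_{\mu\nu}{}^\alpha$ is linear in the torsion.

Unless stated otherwise, $f$ is of class $C^2$ on an open interval containing
$(-\infty,0]$, with
\begin{equation}
f(0)=0,\qquad f_T(0)=1 . \label{GRlimit}
\end{equation}
We write $\tau=-T$, $F=f_T$ and
\begin{gather}
E=\tfrac14(f-2TF),\qquad \lambda=\frac{f-TF}{2F},\notag\\
D=F+2Tf_{TT}=4\,\frac{dE}{d\tau}. \label{ED}
\end{gather}
In a flat Friedmann universe $T=-6H^2$ and $E$ is proportional to the energy
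density. Thus $D>0$ means that the density increases with $H^2$.

\section{Lagrangian formulation in spherical symmetry}
\label{sec:lag}

Where $F$ is not constant, the antisymmetric part of (\ref{eom}) restricts a
real, static, spherically symmetric vierbein to the form \cite{BGGSP}
\begin{equation}
e^0=A\,dt,\qquad e^i=\hat x^i\,d\ell+r\,d\hat x^i . \label{tetrad}
\end{equation}
Here $\hat x^i$ is the unit radial vector, and $A(\ell)$, $r(\ell)$ are
positive $C^2$ functions.\footnote{The two signs of the real vierbein in
\cite{BGGSP} correspond to the two orientations of $\ell$.} The metric is
\begin{equation}
ds^2=A^2dt^2-d\ell^2-r^2d\Omega^2 .
\end{equation}
With a dot denoting $d/d\ell$, the torsion scalar is
\begin{equation}
T=2u^2+4uh,\qquad u=\frac{\dot r-1}{r},\qquad h=\frac{\dot A}{A}.
\label{Tuh}
\end{equation}
In a general radial coordinate, $d\ell=N\,dx$, the point-like Lagrangian is
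\begin{align}
L={}&\frac{2F}{N}\left[A(r_{,x}-N)^2+2rA_{,x}(r_{,x}-N)\right]\notag\\
&+NAr^2(f-TF).
\end{align}
The Lagrangian of \cite{Pal} has $r_{,x}$ in place of $r_{,x}-N$.

The independent curvature components are
\begin{equation}
K_1=\frac{\ddot A}{A},\quad K_2=\frac{h\dot r}{r},\quad
K_3=\frac{\ddot r}{r},\quad K_4=\frac{1-\dot r^2}{r^2},
\end{equation}
and the Kretschmann scalar is $\mathcal K=4K_1^2+8K_2^2+8K_3^2+4K_4^2$. Let
$F\neq0$ and $\varphi=\dot F/F$. Variation of $N$, $A$ and $r$ gives
\begin{gather*}
\lambda+K_4-2K_2=0,\qquad \lambda+K_4-2K_3=2u\varphi,\\
\lambda-K_1-K_2-K_3=(u+h)\varphi .
\end{gather*}
These are all the independent components of (\ref{eom}), namely Eqs.\
(13)--(15) of \cite{Gol} written in proper distance. Equivalently,
\begin{align}
2K_2-K_4&=\lambda, \label{e1}\\
K_2-K_3&=u\varphi, \label{e2}\\
K_1+K_4&=-h\varphi . \label{e3}
\end{align}

Since $2K_2-K_4=T/2+2(u+h)/r$ and $\lambda=T/2+2E/F$, Eq.\ (\ref{e1}) can be
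written as
\begin{equation}
E=\frac{F(u+h)}{r}. \label{C}
\end{equation}
Assume that it holds, and let $\Delta_1=u\varphi-K_2+K_3$ and
$\Delta_2=h\varphi+K_1+K_4$. We differentiate (\ref{C}), using
$\dot u=K_3-u\dot r/r$, $\dot h=K_1-h^2$ and $K_4=u^2-2u\dot r/r$, and find
\begin{equation}
\frac{r\dot E}{F}+u^2+h^2=\Delta_1+\Delta_2 . \label{id1}
\end{equation}
We also have
\begin{align*}
2\dot K_2-\dot K_4={}&\frac{2\dot r}{r}(K_1+K_4+K_3-K_2)\\
&+2h(K_3-K_2),\\
\dot\lambda={}&-\Big(\lambda+\frac T2\Big)\varphi
=-2\Big[\frac{\dot r}{r}(u+h)+uh\Big]\varphi ,
\end{align*}
so that the derivative of (\ref{e1}) is the Bianchi identity
\begin{equation}
\frac{\dot r}{r}(\Delta_1+\Delta_2)+h\Delta_1=0 . \label{id2}
\end{equation}
Equations (\ref{id1}) and (\ref{id2}) prove the following statement.

\medskip\noindent\textbf{\emph{Lemma.}} \textit{Where $F\ne0$, every solution
satisfies (\ref{C}) and the monotonicity law
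\begin{equation}
\dot E=-\frac{F}{r}\,(u^2+h^2). \label{Mon}
\end{equation}
Where also $h\neq0$, Eqs.\ (\ref{C}) and (\ref{Mon}) imply all the field
equations.}

\section{The general solution}
\label{sec:gen}

We call a solution asymptotically flat with mass $M>0$ if
\begin{equation}
r\to\infty,\quad A\to1,\quad T\to0,\quad r^2u\to-M \label{AF}
\end{equation}
as $\ell\to\infty$. The last condition reads $\dot r=1-M/r+o(1/r)$. It selects
the orientation for which Minkowski space has no torsion.

\subsection{Reduction to a single equation}

Let $T_*$ be the largest negative zero of $D$, with $T_*=-\infty$ if there is
none. On $(T_*,0)$ we have
\begin{equation}
\frac{d}{d\tau}\big(\sqrt\tau\,F\big)=\frac{D}{2\sqrt\tau}>0 ,
\label{sqrtF}
\end{equation}
and hence $F>0$ and $f<0$. Moreover $E>0$ by (\ref{ED}). We describe the model
by
\begin{equation}
n=\frac{TF}{f},\qquad q=2-\frac1n=\frac{4E}{\tau F},\qquad
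e^\sigma=\tau q^2 , \label{nq}
\end{equation}
where $n$ and $q$ are positive. From $e^\sigma=16E^2/(\tau F^2)$ and
$d(\tau F^2)=4F\,dE$ we get $d\sigma=(2-q)\,d\ln E$. Since
$F/q=4Ee^{-\sigma}$, this gives
\begin{equation}
d\ln E=n\,d\sigma,\qquad d\ln(F/q)=(n-1)\,d\sigma . \label{dE}
\end{equation}
Therefore $\sigma$ increases with $\tau$, and $n(\sigma)$ is a $C^1$ function
determined by $f$ alone. In GR $n=1$. In general (\ref{GRlimit}) gives
$n-1=O(\tau)=O(e^\sigma)$ as $\sigma\to-\infty$, so that
\begin{equation}
\nu(\sigma)=\int_{-\infty}^\sigma|n-1|\,d\sigma' \label{nu}
\end{equation}
is finite.

Consider an asymptotically flat solution. At large $\ell$, Eq.\ (\ref{Mon})
shows that $E$ decreases to zero. Thus $E>0$ and $T<0$ there. Moving inwards,
$T$ decreases strictly as long as $T>T_*$, and we may use $\sigma$ as the
radial coordinate. By (\ref{Tuh}), $u$ cannot vanish while $T<0$, so it stays
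negative. By (\ref{C}), $u+h>0$. Consequently
\begin{equation}
y=-\frac{u}{u+2h}
\end{equation}
lies in $(0,1)$. Equations (\ref{Tuh}) and (\ref{C}) are now solved
algebraically:
\begin{gather}
u=-\sqrt{\frac{\tau y}{2}},\qquad h=-\frac{1+y}{2y}\,u,\notag\\
ru=-\frac{1-y}{q},\qquad r^2=\frac{2(1-y)^2}{y}\,e^{-\sigma}.
\label{alg}
\end{gather}
In terms of
\begin{equation}
Q=1+2y+5y^2
\end{equation}
we have $u^2+h^2=u^2Q/(4y^2)$. Then (\ref{Mon}) and $d\ln A=h\,d\ell$ become
\begin{equation}
\frac{d\ell}{d\sigma}=-\frac{2nq\,yr}{Q},\qquad
\frac{d\ln A}{d\sigma}=-\frac{n(1-y^2)}{Q}. \label{lA}
\end{equation}
The only condition left is $\dot r=1+ru$, that is
$d\ln r/d\sigma=-2y(n-1+ny)/Q$. Inserting $r$ from (\ref{alg}), we obtain
\begin{equation}
\frac{dy}{d\sigma}=-\frac{y(1-y)(1+5y-4ny)}{Q}. \label{yeq}
\end{equation}
Conversely, a solution of (\ref{yeq}) with $0<y<1$ defines $r$, $\ell$ and $A$
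through (\ref{alg}) and (\ref{lA}). These satisfy (\ref{Tuh}), (\ref{C}) and
(\ref{Mon}) with $h>0$, so by the Lemma they solve the field equations.

\subsection{Asymptotically flat solutions}

Let us introduce the mass function $m=r(1-y^2)/2$. By (\ref{alg}),
\begin{equation}
m^2e^\sigma=W(y)\equiv\frac{(1-y)^4(1+y)^2}{2y}. \label{W}
\end{equation}
As $d\ln W/dy=-Q/[y(1-y^2)]$, the function $W$ maps $(0,1)$ monotonically onto
$(0,\infty)$, and (\ref{W}) determines $y(m,\sigma)$. Equations (\ref{yeq})
and (\ref{lA}) take the form
\begin{align}
\frac{d\ln m}{d\sigma}&=-(n-1)\,\frac{2y}{1+y}, \label{master}\\
\frac{d\ln(A/y)}{d\sigma}&=-(n-1)\,\frac{(1-y)(1+5y)}{Q}. \label{Aeq}
\end{align}

Since $\nu$ is finite, $m$ and $A/y$ have positive limits as
$\sigma\to-\infty$. Then $y\to1$, $r\to\infty$, $\dot r\to1$ and
$r^2u=-2m/[q(1+y)]\to-m(-\infty)$. The conditions (\ref{AF}) are therefore
equivalent to $m\to M$ and $A/y\to1$, and (\ref{master}) becomes
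\begin{equation}
\ln\frac{m(\sigma)}{M}
=-\int_{-\infty}^{\sigma}(n-1)\frac{2y}{1+y}\,d\sigma' . \label{volt}
\end{equation}
The factor $2y/(1+y)$ lies between $0$ and $1$, and
\begin{equation}
-\frac{\partial}{\partial\ln m}\,\frac{2y}{1+y}
=\frac{4y(1-y)}{(1+y)Q}\in(0,1). \label{lip}
\end{equation}
Start from $m_0=M$, and define $m_{k+1}$ by inserting $m_k$ on the right of
(\ref{volt}). Induction gives $|\ln(m_{k+1}/m_k)|\le\nu^{k+1}/(k+1)!$, so the
iterates converge to a solution on the whole range of $\sigma$. The same
induction shows that any solution $m$ obeys
\begin{equation}
\left|\ln\frac{m}{m_k}\right|\le\frac{\nu(\sigma)^{k+1}}{(k+1)!},
\label{err}
\end{equation}
which proves uniqueness. We have arrived at the following result.

\medskip\noindent\textbf{\emph{Theorem 1.}} \textit{For every $f$ satisfying
(\ref{GRlimit}) and every $M>0$ there is exactly one asymptotically flat
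solution of the form (\ref{tetrad}) with mass $M$ and $T>T_*$. On it $T$ runs
monotonically over $(T_*,0)$, and
\begin{align}
ds^2={}&e^{2\delta}\Big(1-\frac{2m}{r}\Big)dt^2\notag\\
&-\Big[\frac{2(2n-1)yr}{Q}\Big]^2d\sigma^2-r^2d\Omega^2 .
\end{align}
Here $m=\lim m_k$ with the error bound (\ref{err}), $y$ is given by (\ref{W}),
$r=2m/(1-y^2)$, and $\delta=\ln(A/y)$ is the integral of (\ref{Aeq}) from
$-\infty$.}

\section{Black holes and their horizons}
\label{sec:hor}

\subsection{Models with bounded curvature}

Equation (\ref{Mon}) gives $\dot T=4F(u^2+h^2)/(rD)$. With (\ref{alg}), the
sources in (\ref{e2}) and (\ref{e3}) are therefore
\begin{equation}
u\varphi=-\frac{qQ}{4(1-y)}\,\frac{\tau^2f_{TT}}{D},\qquad
h\varphi=-\frac{1+y}{2y}\,u\varphi . \label{src}
\end{equation}
At infinity $\tau=O((1-y)^4)$ and all the $K_i$ tend to zero. It remains to
examine the inner end.

\emph{Case 1: $T_*$ is finite.} By (\ref{sqrtF}) and (\ref{ED}), $F$ and $E$
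are positive at $T_*$. Hence $\sigma$ and $\nu$ have finite limits, $m$, $r$
and $A$ have positive limits, and $y$ has a limit in $(0,1)$. The point is at
finite proper distance. But $D(T_*)=0$ implies $f_{TT}(T_*)\neq0$, so
(\ref{src}) diverges. The solution ends on a naked curvature singularity at
finite redshift.

\emph{Case 2: $T_*=-\infty$.} If $\lambda$ is unbounded, so is $\mathcal K$,
by (\ref{e1}). Suppose then that $\lambda$ is bounded. Since
$q=1+2\lambda/\tau$, we have $\sigma\to\infty$ and $n-1=O(e^{-\sigma})$, and
thus $\nu(\infty)<\infty$. By (\ref{master}) and (\ref{Aeq}) there are
positive constants $r_h$ and $\kappa$ such that
\begin{equation}
m\to\frac{r_h}{2},\qquad \frac Ay\to2\kappa r_h . \label{lim1}
\end{equation}
Equations (\ref{W}) and (\ref{alg}) now give
\begin{equation}
\tau y\to\frac{2}{r_h^2},\quad r\to r_h,\quad\dot r\to0,\quad
A\to0,\quad\dot A\to\kappa . \label{lim2}
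\end{equation}
By (\ref{lA}) this end lies at finite proper distance. It is a horizon of
radius $r_h$ and surface gravity $\kappa$. Near it, up to factors which tend
to one,
\begin{equation}
h\varphi\simeq\frac{r_h^2}{16}\,\frac{\tau^3f_{TT}}{D},\qquad
\frac{u\varphi}{A^2}\simeq-\frac{r_h^2}{64\kappa^2}\,
\frac{\tau^4f_{TT}}{D}. \label{near}
\end{equation}
As $K_4$ is bounded, (\ref{e1})--(\ref{e3}) show that $\mathcal K$ is bounded
exactly when $\tau^3f_{TT}/D$ is.

These conditions can be simplified. If $\tau^3f_{TT}/D$ is bounded, then
$F/D=1+2\tau f_{TT}/D\to1$ and $d\ln F/d\tau=O(\tau^{-3})$. So $F$ has a
positive limit and $\tau^3f_{TT}$ is bounded. Conversely, let $\tau^3f_{TT}$
be bounded. Then $F=F_\infty+O(\tau^{-2})$, where $F_\infty>0$ because
$\sqrt\tau F$ increases, and $D\to F_\infty$. Moreover
$d(f-TF)/dT=-Tf_{TT}=O(\tau^{-2})$, so $\lambda$ is bounded. This proves our
main result.

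\medskip\noindent\textbf{\emph{Theorem 2.}} \textit{The solution of Theorem 1
has bounded Kretschmann scalar if and only if
\begin{equation}
f_T+2Tf_{TT}>0\ \text{ for }T\le0,\qquad
\sup_{T\le0}|T^3f_{TT}|<\infty . \label{crit}
\end{equation}
In that case $f_T\to F_\infty>0$ as $T\to-\infty$, and the solution ends on a
horizon with $0<\kappa<\infty$ and $|\ln(r_h/2M)|\le\nu(\infty)$.}
\medskip

The criterion does not involve $M$. A model has such black holes for all
masses or for none.

\subsection{Differentiability of the horizon}

Assume (\ref{crit}). We put $U=A^2$, $d\rho=A\,d\ell$ and $dv=dt+d\rho/U$,
with $\rho=0$ on the horizon. Then
\begin{equation}
ds^2=U\,dv^2-2\,dv\,d\rho-r^2d\Omega^2 ,
\end{equation}
and $U_{,\rho}\to2\kappa$. We say that the horizon is $C^2$, smooth or
analytic if $U(\rho)$ and $r(\rho)$ are so up to $\rho=0$. The metric can then
be continued through the horizon with the same regularity. Equations
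(\ref{e2}) and (\ref{e3}) read
\begin{equation}
r_{,\rho\rho}=-\frac{u\varphi}{U}\,r,\qquad
\frac{U_{,\rho\rho}}{2}+\frac{1-Ur_{,\rho}^2}{r^2}=-h\varphi .
\label{EF}
\end{equation}

By (\ref{near}), $r_{,\rho\rho}$ has a finite limit exactly when
$\tau^4f_{TT}$ has one. In that case $h\varphi\to0$, and $U_{,\rho\rho}$
converges too. The condition is not a coordinate effect, since
$r_{,\rho\rho}/r$ is proportional to the Ricci curvature along affinely
parametrized radial light rays.

We call a smooth function flat if it vanishes, with all its derivatives, at
the endpoint. Suppose that the horizon is smooth. By (\ref{EF}), $a=u\varphi$
and $b=h\varphi$ are smooth in $\rho$. They satisfy $ah=bu$, which is the
$f$-independent relation of \cite{GG,Gol}. With $h=U_{,\rho}/(2A)$ and
$u=(Ar_{,\rho}-1)/r$ it becomes
\begin{equation}
\sqrt U\,b=Ur_{,\rho}\,b-\tfrac12\,rU_{,\rho}\,a .
\end{equation}
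The right side is smooth. If $b$ had a leading Taylor term $\rho^j$, the left
side would behave as $\rho^{j+1/2}$, which is impossible. Hence $b$ is flat,
and so is $d\ln F/d\rho=2b/U_{,\rho}$. Now $AT=2Au^2+2uU_{,\rho}$ is smooth in
$A$ and nonzero at $A=0$, so $A$ and $1/\tau$ are equivalent smooth
coordinates. Thus $F-F_\infty$ is a flat function of $1/\tau$. If the horizon
is analytic, $b$ vanishes identically near it and $f$ is linear for large
$\tau$.

Conversely, let $F-F_\infty$ be flat in $1/\tau$. Since $d(f-TF)=\tau\,dF$,
the functions $\lambda$ and $q$ are smooth in $1/\tau$. Then
$\zeta=e^{-\sigma}$ is an equivalent coordinate and $(n-1)/\zeta$ is smooth.
By (\ref{W}), $y$ is a smooth function of $\zeta/m^2$ with a simple zero.
Written in $\zeta$, Eqs.\ (\ref{master}) and (\ref{Aeq}) are thus regular at
$\zeta=0$. It follows that $A$ is again an equivalent coordinate, and that $u$
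and $\dot A>0$ are smooth in it. Hence $\varphi=\dot A\,d\ln F/dA$,
$u\varphi/U$ and $h\varphi$ are flat in $A$. As $d\rho/dA=A/\dot A$, they are
flat in $\sqrt\rho$, and therefore smooth in $\rho$. Equations (\ref{EF}) are
then linear equations with smooth coefficients, first for $r$ and then for
$U$, so the horizon is smooth. If $f$ is linear for large $\tau$, then
$\varphi=0$ and the coefficients are analytic. In summary:

\medskip\noindent\textbf{\emph{Theorem 3.}} \textit{Let (\ref{crit}) hold. For
every $M>0$ the horizon is}
\begin{enumerate}
\item \textit{$C^2$ if and only if $T^4f_{TT}$ has a finite limit as
$T\to-\infty$;}
\item \textit{smooth if and only if, for large $-T$, $f$ is smooth and
$f_{TT}$ and all its derivatives decay faster than any power;}
\item \textit{analytic if and only if $f$ is linear for large $-T$.}
\end{enumerate}
\textit{In particular, GR is the only model analytic on $T<0$ with an analytic
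horizon.}
\medskip

We apply these results to some specific forms, with $T_0>0$.
\begin{itemize}
\item Every nonlinear polynomial violates (\ref{crit}), and so does the
Born--Infeld form $f=2T_0(1-\sqrt{1-T/T_0})$. For $f=T+\alpha T^2/2$ with
$\alpha>0$, the singularity is that of Case 1, at $T_*=-1/(3\alpha)$. This
establishes for all masses and couplings the singular behavior found in
\cite{DIS}.

\item For the exponential form (compare \cite{Linder})
\begin{equation*}
f=\frac{T+\gamma T_0(e^{T/T_0}-1)}{1+\gamma},\qquad\gamma>-1,
\end{equation*}
we have $(1+\gamma)D=1+\gamma(1-2s)e^{-s}$ with $s=\tau/T_0$. The range of
$(1-2s)e^{-s}$ is $[-2e^{-3/2},1]$. There are smooth black holes of every mass
if $\gamma<e^{3/2}/2$, and only naked singularities otherwise.

\item For $f_T=1+\gamma-\gamma(1-T/T_0)^{-k}$ with $\gamma,k>0$ we have $D>0$.
The curvature is bounded exactly for $k\ge2$, and the horizon is $C^2$ exactly
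for $k\ge3$. It is never smooth.
\end{itemize}

\subsection{The first law}

Let $J=\partial\ln m/\partial\ln M$ at fixed $\sigma$. Equations (\ref{volt})
and (\ref{lip}) give $J(-\infty)=1$ and
\begin{align*}
\frac{d\ln J}{d\sigma}&=(n-1)\,\frac{4y(1-y)}{(1+y)Q}\\
&=(n-1)\left[\frac{2y}{1+y}+\frac{(1-y)(1+5y)}{Q}-1\right].
\end{align*}
The three terms are integrated by (\ref{master}), (\ref{Aeq}) and (\ref{dE}).
We find $J=(M/m)(y/A)(q/F)$, that is
\begin{equation}
\frac{\partial m}{\partial M}=\frac{qy}{AF}.
\end{equation}
Under (\ref{crit}) we have $\nu(\infty)<\infty$, so $\ln(m/M)$ and $\ln J$
converge uniformly in $M$ as $\sigma\to\infty$. We may therefore pass to the
limit, and (\ref{lim1}) gives $dr_h/dM=1/(\kappa r_hF_\infty)$.

\medskip\noindent\textbf{\emph{Theorem 4.}} \textit{The black holes of every
model satisfying (\ref{crit}) obey
\begin{equation}
dM=\frac{\kappa}{2\pi}\,dS,\qquad S=\pi r_h^2\,F_\infty .
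\end{equation}}

The expression $\pi r_h^2f_T$ was proposed in \cite{Miao} as an approximate
entropy for small $f_{TT}$. Along the static family it satisfies the first law
exactly.

\subsection{Horizons with finite torsion}
\label{sec:boost}

Theorems 2 and 3 concern the metric, which governs the motion of matter. The
torsion scalar diverges on these horizons, in agreement with \cite{CLL}, as it
does for the Schwarzschild solution in the vierbein (\ref{tetrad}). For
Einstein metrics $T$ can be changed, and made finite, by a radial boost
\cite{FF11,LCH}. We now use this device for non-Einstein black holes.

Let $f$ be smooth, with $D>0$ on $(T_2,0]$, and linear on some interval
$\mathcal I=(T_2,T_1)$, $T_1<0$. Let $\tilde f$ equal $f$ for $T>T_2$ and be
its linear continuation below. By Theorem 3, the solution of $\tilde f$ with
mass $M$ has an analytic horizon, through which it continues as an Einstein
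metric. Denote its torsion scalar by $\tilde T(\rho)$.

We keep this metric and boost the vierbein by $\psi(\rho)$:
\begin{align*}
e^0&=A\cosh\psi\,dt+\sinh\psi\,d\ell,\\
e^i&=\hat x^i(A\sinh\psi\,dt+\cosh\psi\,d\ell)+r\,d\hat x^i .
\end{align*}
From $V^\mu=-\eta^{AB}e_A^\mu\nabla_\nu e_B^\nu$ one finds
$V^\ell=h+2(\dot r-\cosh\psi)/r$. With $X=A\cosh\psi$, Eq.\ (\ref{TR}) gives
\begin{align}
T&=\tilde T-\frac{4}{r^2}\,[r(X-A)]_{,\rho} \label{Tb1}\\
&=\frac{2(1+Ur_{,\rho}^2)}{r^2}+\frac{2U_{,\rho}r_{,\rho}}{r}
-\frac{4(rX)_{,\rho}}{r^2}. \label{Tb2}
\end{align}
Choose $\rho_1$ with $\tilde T(\rho_1)\in\mathcal I$. Set $\psi=0$ for
$\rho\ge\rho_1$, and $\psi=e^{-M/(\rho_1-\rho)}$ just below $\rho_1$. There
$T\in\mathcal I$ and $T>\tilde T$, by (\ref{Tb1}). Since $\tilde T$ decreases
inwards, we can continue $T(\rho)$ smoothly to all smaller $\rho$, with values
in $\mathcal I$ and with $T>\tilde T$ on $(0,\rho_1)$.

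We then define $X$ by integrating (\ref{Tb2}), so that it is smooth across
$\rho=0$. By (\ref{Tb1}), $X>A$ on $[0,\rho_1)$. Thus
$\beta=Ae^\psi=X+\sqrt{X^2-U}$ is smooth and positive across the horizon, and
the vierbein is regular there:
\begin{equation*}
e^0+\hat x^ie^i=\beta\,dv,\qquad
e^0-\hat x^ie^i=\frac{U\,dv-2\,d\rho}{\beta}.
\end{equation*}
For $\rho\ge\rho_1$ nothing has changed and $f=\tilde f$. For $\rho<\rho_1$ we
have $T\in\mathcal I$, so (\ref{eom}) is the Einstein equation which the
metric already satisfies. Hence we have:

\medskip\noindent\textbf{\emph{Theorem 5.}} \textit{Let $f$ be smooth, with
$D>0$ on $(T_2,0]$, and linear on $(T_2,T_1)$. For every $M>0$ there is an
asymptotically flat vacuum solution whose real vierbein, and hence whose
torsion, is smooth through the future horizon. By (\ref{e2}), its metric is
not Einstein unless $f$ is linear on all of $(T_2,0)$.}

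\section{New classes of analytical solutions}
\label{sec:exact}

\subsection{Black holes in closed form}

The quadratures can be removed if we use $y$ as the radial coordinate and
describe the model parametrically. Let $\Psi(y)$ be smooth on $[0,1]$, with
$\Psi=O((1-y)^7)$, and set
\begin{equation}
p=y(1-y^2)\Psi'''',\qquad n-1=\frac{(1+y)p}{1+4yp}.
\end{equation}
Then (\ref{nq}) and (\ref{yeq}) give
\begin{equation}
q=\frac{1+(2+6y)p}{1+(1+5y)p},\qquad
\frac{d\sigma}{dy}=-\frac{Q\,(1+4yp)}{y(1-y^2)}, \label{qp}
\end{equation}
so that $(n-1)\,d\sigma=-(1+y)Q\,\Psi''''dy$. The right sides of
(\ref{master}), (\ref{Aeq}) and (\ref{dE}) thus become $\Psi''''$ multiplied
by $w_1$, $w_2$ and $-w_3$, where
\begin{equation*}
w_1=2yQ,\quad w_2=(1-y^2)(1+5y),\quad w_3=(1+y)Q .
\end{equation*}
These weights are cubic polynomials. The primitives of $w_j\Psi''''$ which
vanish at $y=1$ are therefore
\begin{equation}
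I_j=w_j\Psi'''-w_j'\Psi''+w_j''\Psi'-w_j'''\Psi .
\end{equation}
We obtain the metric
\begin{gather}
ds^2=y^2e^{2I_2}dt^2-\frac{4r^2[1+(2+6y)p]^2}{(1-y^2)^2}\,dy^2
-r^2d\Omega^2,\notag\\
r=\frac{2Me^{I_1}}{1-y^2}, \label{exact}
\end{gather}
together with the model
\begin{equation}
T=-\frac{W(y)\,e^{-2I_1}}{M^2q^2},\qquad f=q(2-q)\,e^{-I_3}\,T .
\label{model}
\end{equation}
The horizon is at $y=0$ and infinity at $y=1$. For $\Psi=0$ we recover the
Schwarzschild metric and $f=T$.

We must check that (\ref{model}) defines a function of the required class.
Assume
\begin{equation}
|p|\le\tfrac1{50},\qquad|p'|\le\tfrac3{10}. \label{small}
\end{equation}
Since $Q\ge4y(1-y^2)$, Eq.\ (\ref{qp}) gives $d\sigma/dy<-3$, while
\begin{equation*}
\left|\frac{q'}{q}\right|
=\frac{|(1+y)p'+p-4p^2|}{[1+(1+5y)p]\,[1+(2+6y)p]}<1 .
\end{equation*}
Hence $\tau=e^\sigma/q^2$ decreases strictly from $\infty$ to $0$, and $f$ is
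a smooth function of $T<0$.

Next, $f=-e^{\sigma-I_3}(2/q-1)$ and $d(\sigma-I_3)=d\sigma/(2-q)$. These give
$df=qe^{-I_3}dT$, that is $F=qe^{-I_3}$. The functions $n$, $q$ and $\sigma$
used above are therefore those which (\ref{nq}) assigns to $f$. Also
$4E=e^{\sigma-I_3}$ increases with $\tau$, so $D>0$.

At $y=1$ we have $F=1$ and $dF/dy=O((1-y)^3)$, while $d\tau/dy$ has a zero of
order exactly three. Thus $f$ is $C^2$ up to $T=0$ and satisfies
(\ref{GRlimit}). It can be continued to $T>0$ by its quadratic Taylor
polynomial.

\medskip\noindent\textbf{\emph{Theorem 6.}} \textit{For every such $\Psi$
satisfying (\ref{small}), the metric (\ref{exact}) with the real vierbein
(\ref{tetrad}) is the asymptotically flat vacuum solution of mass $M$ of the
model (\ref{model}). If $\Psi\neq0$, then $f$ is nonlinear and the metric is
not Einstein.}
\medskip

The following choices give regular horizons.
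\begin{itemize}
\item With $x=1-y$ and $|\epsilon|\le1$, take
\begin{equation*}
\Psi=\epsilon\left(\frac{x^7-x^8}{840}+\frac{x^9}{3024}\right),\qquad
\Psi''''=\epsilon y^2x^3 .
\end{equation*}
Then $p=\epsilon y^3x^4(1+y)$ and $p'=\epsilon y^2x^3(3-3y-8y^2)$. These obey
(\ref{small}), because $y^3x^4<0.009$ and $y^2x^3<0.035$. In the weak field
$f=T-2\epsilon M^2T^2+o(T^2)$. Near the horizon
$d\ln F/dy=2\epsilon y^2+O(y^3)$ and $\tau$ has a simple pole, so $T^4f_{TT}$
converges and the horizon is $C^2$. The values $I_j(0)$ give
\begin{gather*}
r_h=2Me^{-61\epsilon/1260},\qquad
\kappa=\frac{e^{-7\epsilon/180}}{2r_h},\\
F_\infty=e^{23\epsilon/315}.
\end{gather*}

\item Take $\Psi=\epsilon\,e^{-1/[y(1-y)]}$, with $\epsilon$ small enough for
(\ref{small}). Then $F-1$ is flat at both ends. The function $f$ is smooth on
$(-\infty,0]$, and (\ref{exact}) is an elementary black hole with a smooth
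horizon, $r_h=2M$ and $\kappa=1/(4M)$.

\item If $\Psi$ has compact support in $(0,1)$, then $f=T$ for large $-T$. The
horizon is analytic, and by Theorem 5 the metric (\ref{exact}) also solves the
field equations with a vierbein which is smooth through it.
\end{itemize}

\subsection{The power-law case}

For comparison with \cite{Pal} we consider $f=-(-T)^n$, for which exact
solutions have also been given in \cite{BC,GG}. Condition (\ref{GRlimit})
fails when $n\ne1$. For $n>1/2$, however, $F$, $E$ and $D$ are positive, and
(\ref{alg})--(\ref{yeq}) describe all solutions with $T<0$ and $u<0$. Since
$n$ is constant, (\ref{yeq}) separates. For $c=4n-5\neq0,1$ we find
\begin{align*}
e^\sigma&=\frac{C_1}{y}\,(1-y)^{-\frac{8}{c-1}}\,
|1-cy|^{\frac{c^2+2c+5}{c(c-1)}},\\
A&=C_2\,y^n\,|1-cy|^{-\frac{n(c+1)}{c}},
\end{align*}
besides the solution $y=1/c$ when $c>1$. For $n=1/2$, the value selected by
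the diagonal vierbein in \cite{Pal}, $E$ vanishes identically. Equation
(\ref{Mon}) then gives $u=h=0$, so there is no solution of the form
(\ref{tetrad}) with $T\neq0$.

\section{Conclusions}
\label{sec:concl}

For the real spherical vierbein, the combination $f-2Tf_T$ is monotonic in the
radial direction. This reduces the static vacuum problem to one equation for a
mass function, and gives a unique asymptotically flat solution for each model
and each positive mass. Whether that solution is a black hole depends only on
$f$, through the criterion (\ref{crit}). Polynomial corrections to GR fail the
criterion, whereas exponential ones pass it over an explicit range of
couplings. To our knowledge, the metrics (\ref{exact}) are the first exact,
asymptotically flat, non-Einstein vacuum black holes of $f(T)$ gravity with a
real vierbein.

The closed forms give $f$ parametrically and cover one mass in each model. The
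other masses follow from the iteration of Theorem 1. Our classification
assumes that $f$ is $C^2$ for all $T\le0$ with $f(0)=0$, and that the vierbein
tends to the torsion-free Minkowski one. We have not studied the stability of
the solutions.

\end{document}
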